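\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ee}{\mathfrak e}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
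\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\dd}{\mathbf d}

\title[A Strong Form of the Second Main Lemma]
{A Strong Form of Langlands's Second Main Lemma\\
and Its Converse over Nonarchimedean Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Langlands's Second Main Lemma equates Gauss sums attached to the
intermediate fields of a bicyclic extension of local fields. We strengthen
it to an equality of measures: the additive character of the trace may be
replaced by an arbitrary function of the characteristic polynomial of a skew
polynomial. This holds for Galois group $C_n\times C_n$ with any $n$, in mixed
and equal characteristic, and we compute the common measure. The proof is
local and does not distinguish ramification types.

In prime degree we also prove the converse: two characters have the same
measures only if they are compatible and primitive. The classical identity
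does not have this property, even when it is assumed for all twists by
characters of the base field.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{The Second Main Lemma and its strong form}
The Second Main Lemma of Langlands~\cite{Langlands} equates local constants
belonging to different intermediate fields of a bicyclic extension. Each
constant is the integral of a multiplicative character against one particular
function, an additive character of the trace. We show that the equality holds
for a much larger class of functions, and that in this form it has a converse.

Throughout, $F$ is a nonarchimedean local field of any characteristic, $p$ is
its residue characteristic, and $\psi_F$ is a nontrivial additive character.
For $E/F$ finite and separable, write $\psi_E=\psi_F\circ\Tr_{E/F}$ and
$\NN_E=\Nm_{E/F}(E^\times)$, and give $E$ the Haar measure self-dual for
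$\psi_E$. Let $S(E/F)$ be the character group of $F^\times/\NN_E$.

Let $n\ge2$, and let $K/F$ be Galois with group $C_n\times C_n$. The letter
$L$ denotes an intermediate field that is cyclic of degree $n$ over $F$.
A \emph{compatible family} consists of a $\Gal(K/F)$-invariant
quasi-character $\Theta$ of $K^\times$ and, for each $L$, a quasi-character
$\theta_L$ of $L^\times$ with $\theta_L\circ\Nm_{K/L}=\Theta$. By Hilbert's
Theorem~90, every invariant $\Theta$ occurs. The family is \emph{primitive} if
$\Theta^k$ factors through $\Nm_{K/F}$ only when $n\mid k$. Since $\Theta^n$
always factors (see the proof of Lemma~\ref{lem:omega}), for a prime $n=\ell$
this is the definition used in~\cite{Ueda}. In that case the Second Main Lemma
says that
\begin{equation}\label{eq:SML}
 \mathcal A_L(\theta_L)=\Delta_L(\theta_L,\psi_L)
       \prod_{\omega\in S(L/F)}\Delta_F(\omega,\psi_F)
\end{equation}
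does not depend on $L$ for a primitive family. Here $\Delta$ is Langlands's
local constant, normalized as in~\cite[\S2]{Ueda}.

Fix integers $r<s$, both prime to $n$, and put
\[
 d=s-r,\qquad g=d(n-1)/2\in\Z .
\]
For a generator $\sigma$ of $\Gal(L/F)$, let $\DD_L=L[z,z^{-1}]$ be the ring
of skew Laurent polynomials with $zx=\sigma(x)z$. The element $w=z^n$ is
central. Let $X_L$ be the $F$-variety whose rational points are the elements
\[
 f=z^r+a_{r+1}z^{r+1}+\dots+a_sz^s,\qquad a_j\in L,\quad a(f):=a_s\ne0,
\]
and put $df=|a_s|_L^{-1}\prod_j da_j$. Let $P_f(u,w)$ be the characteristic
polynomial, in the variable $u$, of right multiplication by $f$ on the free
left $L[w^{\pm1}]$-module $\DD_L$. It has coefficients in $F$ and has the form
\begin{equation}\label{eq:P}
 P=u^n-w^r-Aw^s+\sum_{i=1}^n\ \sum_{ir<nj<is}c_{ij}u^{n-i}w^j,
 \qquad A\ne0,
\end{equation}
with $A=\Nm_{L/F}(a(f))$. Let $B$ be the variety of all polynomials
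\eqref{eq:P}, and put $dP=dA\prod dc_{ij}$. For a quasi-character $\theta$ of
$L^\times$, define a measure $\mu_L(\theta)$ on $B(F)$ by
\begin{equation}\label{eq:mu}
 \int\Phi\,d\mu_L(\theta)
 =\int_{X_L(F)}\theta\bigl((-1)^ga(f)\bigr)^{-1}\Phi(P_f)\,df
 \qquad\bigl(\Phi\in C_c(B(F))\bigr).
\end{equation}
Finally, let $B_K$ be the set of $P\in B(F)$ such that
$\Nm_{E/F}(w_0)\in\NN_K$ for every finite extension $E/F$ and every zero
$(u_0,w_0)\in E\times E^\times$ of $P$.

\begin{theorem}[Strong Second Main Lemma]\label{thm:main}
For every primitive compatible family, the measure $\mu_L(\theta_L)$ depends
neither on $L$ nor on $\sigma$. More precisely,
\[
 \int\Phi\,d\mu_L(\theta_L)=\int_{B_K}\Theta(C_P)^{-1}\,\Phi(P)\,V(P)\,dP .
\]
Here $V(P)>0$ and $C_P\in K^\times$ are defined for almost all $P\in B_K$, and
the same $V(P)$ and $C_P$ serve for all $L$, all $\sigma$, and all primitive
families.
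\end{theorem}

The number $V(P)$ is the volume of the group of rational points of the
Jacobian of the curve $P=0$. For $C_P$ one may take any element with
$\Nm_{K/L}(C_P)=(-1)^ga(f)$, where $L$ is arbitrary and $P_f=P$.

The simplest case is an identity on $L^\times$ itself. For $x\in L$ put
\[
 I_j(x)=\sum_T\prod_{i\in T}\sigma^i(x),
\]
where $T$ runs over the $j$-element subsets of $\Z/n\Z$ that contain no two
consecutive classes. Thus $I_1=\Tr_{L/F}$.

\begin{corollary}[Gauss sums in several invariants]\label{cor:odd}
Let $n=2m+1$. For a primitive compatible family and
$\Phi\in C_c(F^m\times F^\times)$, the integral
\[
 \int_{L^\times}\theta_L(x)^{-1}\,
 \Phi\bigl(I_1(x),\dots,I_m(x),\Nm_{L/F}(x)\bigr)\,\frac{dx}{|x|_L}
\]
depends neither on $L$ nor on $\sigma$.
\end{corollary}

For odd $\ell$, the classical lemma and its twists use only the first and the
last argument of $\Phi$. For $\ell=2$ the classical lemma comes from
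$(r,s)=(-1,1)$; see Corollary~\ref{cor:SML}.

The definition \eqref{eq:mu} makes sense for any quasi-character of any cyclic
extension of degree $n$, so one can ask whether the hypothesis of
Theorem~\ref{thm:main} is necessary. In prime degree it is.

\begin{theorem}[Converse]\label{thm:converse}
Let $L_1\ne L_2$ be cyclic extensions of $F$ of prime degree $\ell$, with
chosen generators of their Galois groups, and put $K=L_1L_2$. For arbitrary
quasi-characters $\theta_i$ of $L_i^\times$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\theta_1$ and $\theta_2$ belong to a primitive compatible family.
\item[(b)] $\mu_{L_1}(\theta_1)=\mu_{L_2}(\theta_2)$ for all $r<s$ prime to $\ell$.
\item[(c)] $\mu_{L_1}(\theta_1)=\mu_{L_2}(\theta_2)$ for $(r,s)=(1,\ell+1)$.
\end{enumerate}
\end{theorem}

By contrast, for $\ell=p\ge5$ the two constants \eqref{eq:SML} can agree for an
incompatible pair and for all of its twists
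(Proposition~\ref{prop:example}).

\subsection{Historical background and contribution of the present paper}
The Second Main Lemma goes back to Dwork. Lakkis~\cite{Lakkis} treated it in
mixed characteristic, up to a sign in the dyadic case, and
Langlands~\cite{Langlands} used it in his construction of local epsilon
factors. It also follows from Deligne's global proof of their
existence~\cite{Deligne}, which gives the corresponding equality of constants
for any two monomial presentations of a Weil representation.
Ueda~\cite{Ueda} recently completed the local proof, by an analysis of
Lamprecht's formula for each ramification type and each range of conductors.
Formulas for the common value that do not single out an intermediate field
were found by Biswas~\cite{Biswas} and by Biswas and Zink~\cite{BZ} in degree
prime to $p$.

These results concern the local constant alone. The new points here are the
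equality of measures, the formula for the common measure, which includes the
wild case, and the converse. A short local proof of
\cite[Theorem~1.1]{Ueda} is a by-product.

Two ideas are borrowed. The description of periodic difference operators by
line bundles on a spectral curve is due to van Moerbeke and
Mumford~\cite{vMM}; our cases $(-1,1)$ and $(1,2)$ are Galois twists of the
periodic Toda and Volterra lattices. The comparison of $p$-adic integrals
along the fibres of an abelian fibration, where local duality makes a
character sum vanish exactly when the opposite fibre has no rational point,
is the method by which Groechenig, Wyss, and Ziegler~\cite{GWZ} proved
topological mirror symmetry for Higgs bundles.

The proof of Theorem~\ref{thm:main} is local. Unlike that of~\cite{Ueda}, it
uses local class field theory, as well as the duality theorem of
Lichtenbaum~\cite{Lichtenbaum} and Saito~\cite{Saito}. The proof of the converse
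uses cyclic base change for $\GL_\ell$ and is therefore not purely local. We do
not prove the converse in composite degree, and we obtain no analogue of
Theorem~\ref{thm:main} for abelian groups of rank greater than two.

\subsection{Outline of the proof}
We integrate along the fibres of $f\mapsto P_f$. A general fibre is a dense
open subset of a torsor under the Jacobian $J$ of the curve $P=0$, and its
measure is a Haar measure whose normalization does not involve $L$. Translation
by $J(F)$ multiplies $\theta_L(a(f))$ by a character. If $P\notin B_K$, either
the fibre has no rational point or this character is nontrivial, so the
integral vanishes. If $P\in B_K$, the fibres for all $L$ have rational points,
and Weil reciprocity shows that all the integrands have the same constant value.

For the converse we show that, when $d=\ell$, the measure $\mu_L(\theta)$
determines the elliptic character of the supercuspidal representation attached
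to $\theta$. The steps are distributed as follows:
\[
\begin{array}{l|c}
\text{step}&\text{section}\\ \hline
\text{character identities}&\ref{sec:char}\\
\text{the fibres as torsors under Jacobians}&\ref{sec:curves}\\
\text{volumes and rational points of the fibres}&\ref{sec:volumes}\\
\text{character values on the fibres}&\ref{sec:values}\\
\text{Theorem~\ref{thm:main} and the local constants}&\ref{sec:completion}\\
\text{the converse}&\ref{sec:converse}
\end{array}
\]

\section{Character identities for compatible families}\label{sec:char}
\subsection{Complementary fields}
Call $L_1,L_2$ \emph{complementary} if $L_1\cap L_2=F$; then $K=L_1L_2$.
The fields $L$ correspond to the cyclic subgroups of order $n$ in the dual of
$\Gal(K/F)$. Two fields are complementary when these subgroups reduce to
distinct lines modulo each prime factor of $n$. A plane over a finite field
contains at least three lines, so any two fields $L$ have a common complement.

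For a generator $\rho$ of a cyclic group of order $n$ acting on a field, put
\[
 \partial x=\rho(x)/x,\qquad Nx=\prod_{j=0}^{n-1}\rho^j(x),\qquad
 \dd x=\prod_{j=0}^{n-1}\rho^j(x)^{n-1-j}.
\]
These operations commute, and
\begin{equation}\label{eq:telescope}
 \partial\dd x=N(x)\,x^{-n}.
\end{equation}
Let $L_1,L_2$ be complementary. Choose generators $\rho_i$ of $\Gal(L_i/F)$,
and extend each to $K$ so that it fixes the other field. Write
$\partial_i,N_i,\dd_i$ for the associated operations. Thus $N_1=\Nm_{K/L_2}$,
and $N_1$ restricts to $\Nm_{L_1/F}$ on $L_1$. Local class field theory gives
\begin{equation}\label{eq:cft}
 \NN_{L_1}\cap\NN_{L_2}=\NN_K,\qquad \NN_{L_1}\NN_{L_2}=F^\times,\qquad
 N_1:L_1^\times/N_2K^\times\xrightarrow{\ \sim\ }F^\times/\NN_{L_2}.
\end{equation}
Until the end of Section~\ref{sec:completion} we fix a primitive compatible
family and write $\theta_i=\theta_{L_i}$. The next lemma extends
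\cite[Proposition~4.2]{Ueda} to composite degree, by the same argument.

\begin{lemma}[Conjugates and restriction to $F^\times$]\label{lem:omega}
There are generators $\omega_i$ of $S(L_i/F)$ such that
\[
 \theta_1(\partial_1y)=\omega_2(N_1y)\quad(y\in L_1^\times),\qquad
 \theta_2(\partial_2y)=\omega_1(N_2y)\quad(y\in L_2^\times).
\]
Moreover, $\theta_2/\theta_1=(\omega_1\omega_2)^{n(n-1)/2}$ on $F^\times$.
\end{lemma}
\begin{proof}
Since $\Theta$ is invariant, $\theta_1\circ\partial_1$ is trivial on
$N_2K^\times$. By \eqref{eq:cft} it equals $\omega_2\circ N_1$ for a unique
$\omega_2\in S(L_2/F)$. If $\omega_2^k=1$, then $\theta_1^k$ is invariant, so it
factors through $N_1$, and $\Theta^k$ factors through $\Nm_{K/F}$. By
primitivity, $\omega_2$ has order $n$. The same reasoning gives $\omega_1$.

For $y\in L_2^\times$ we have $\theta_1(N_2y)=\Theta(y)=\theta_2(y)^n$.
On the other hand, $\theta_2(\rho_2^jy)=\theta_2(y)\omega_1(N_2y)^j$, so
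$\theta_2(N_2y)=\theta_2(y)^n\omega_1(N_2y)^{n(n-1)/2}$. This proves the last
assertion on $\NN_{L_2}$. The character $(\omega_1\omega_2)^{n(n-1)/2}$ is its
own inverse, so by symmetry the assertion also holds on $\NN_{L_1}$. These two
groups generate $F^\times$.
\end{proof}

\subsection{A relation between character values}
\begin{lemma}[Bicyclic norm relation]\label{lem:relation}
Let $a_i\in L_i^\times$ satisfy $N_1a_1=N_2a_2$, let $\varepsilon=\pm1$, and let
$k$ be prime to $n$. Suppose that $\alpha_1,\alpha_2\in K^\times$ satisfy
\[
 N_1\alpha_1=\Bigl(\frac{\varepsilon}{\dd_2a_2}\Bigr)^k,\qquad
 N_2\alpha_2=\Bigl(\frac{\varepsilon}{\dd_1a_1}\Bigr)^k,\qquad
 \frac{\partial_2\alpha_1}{\partial_1\alpha_2}=\Bigl(\frac{a_2}{a_1}\Bigr)^k .
\]
Then $\theta_2(a_2)/\theta_1(a_1)=(\omega_1\omega_2)(\varepsilon)$.
\end{lemma}
\begin{proof}
By \eqref{eq:cft}, $a_1=N_2C$ for some $C\in K^\times$. The element $a_2/N_1C$
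of $L_2$ has norm one, so $a_2=N_1C\cdot\partial_2y$ with $y\in L_2^\times$.
Hence $\theta_2(a_2)/\theta_1(a_1)=\omega_1(N_2y)$. Put
\[
 \beta_1=\alpha_1(y^{-1}\dd_2C)^k,\qquad \beta_2=\alpha_2(\dd_1C)^k .
\]
By \eqref{eq:telescope}, the hypotheses become
\[
 N_1\beta_1=(\varepsilon/N_2y)^k,\qquad N_2\beta_2=\varepsilon^k,\qquad
 \partial_2\beta_1=\partial_1\beta_2 .
\]
The last equation says that the operators $x\mapsto\beta_i\rho_i(x)$ on $K$
commute. Together with multiplication by $L_1$ and $L_2$, they make $K$ a module
over the product of cyclic algebras
\[
 \bigl(L_1,\rho_1,(\varepsilon/N_2y)^k\bigr)\otimes_F
 \bigl(L_2,\rho_2,\varepsilon^k\bigr).
\]
This algebra has degree $n^2=[K:F]$, so it is split. Its two factors therefore
have the same order in $\Br(F)$. The order of $(L_i,\rho_i,c)$ is that of
$\omega_i(c)$. Thus $\omega_1(\varepsilon/N_2y)$ has the same order as
$\omega_2(\varepsilon)=\pm1$, and the two numbers are equal.
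\end{proof}

\section{Skew polynomials and spectral curves}\label{sec:curves}
\subsection{The characteristic polynomial}
Left multiplication by $z$ is a $\sigma$-semilinear bijection of $\DD_L$ that
commutes with right multiplication by $f$. Hence $P_f$ has coefficients in $F$.
Each term of $f$ changes the degree in $z$ by an amount between $r$ and $s$, so
$u^{n-i}w^j$ can occur in $P_f$ only if $ir\le nj\le is$. The extreme terms
come from $z^r$ and $a_sz^s$, whose characteristic polynomials are $u^n-w^r$ and
$u^n-\Nm_{L/F}(a_s)w^s$. This proves \eqref{eq:P}.

The norm $\|\sum a_jz^j\|=\max|a_j|_L$ is multiplicative on $\DD_L$, by the
usual proof of Gauss's lemma. Since $P_f(f,w)=0$, a bound on the coefficients of
$P_f$ gives a bound on $\|f\|$. Also $|a(f)|_L=|A|_F$. The map $X_L(F)\to B(F)$
is therefore proper, and \eqref{eq:mu} converges.

As $r$ and $s$ are prime to $n$,
\begin{equation}\label{eq:count}
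 \#\{(i,j):0<i<n,\ ir<nj<is\}
 =\sum_{i=1}^{n-1}\bigl(\lceil is/n\rceil-\lfloor ir/n\rfloor-1\bigr)=g .
\end{equation}
Thus $\dim B=g+d$ and $\dim X_L=nd=\dim B+g$.

\begin{lemma}[The spectral curve]\label{lem:curve}
There is a dense open subset $B^\circ\subset B$ with the following property. For
$P\in B^\circ(F)$, the curve $Y^\circ=\{P=0,\ w\ne0\}$ is the complement of two
rational points $o,\infty$ in a smooth, projective, geometrically connected curve
$Y$ of genus $g$. The function $u^iw^j$ has order $ir+nj$ at $o$ and order
$-(is+nj)$ at $\infty$. Moreover, $(u^n/w^r)(o)=1$.
\end{lemma}
\begin{proof}
Over an algebraic closure $\bar F$, consider all linear combinations of the
monomials in \eqref{eq:P}. Their exponents are the lattice points of a triangle,
and so they include the vertices of a unimodular triangle. A singularity at a
given point with $uw\ne0$ therefore imposes three independent linear conditions.
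The point varies in dimension two, so a general member is smooth where $uw\ne0$.
It is also smooth where $u=0$ and $w\ne0$, since the nonzero roots of a general
$P(0,w)$ are simple. Rescaling $P$ and $u$ moves a general member into $B$.
This gives a dense open $B^\circ$ over which $Y^\circ$ is smooth.

At each of $w=0$ and $w=\infty$, the Newton polygon of $P$ is a single segment
whose slope has denominator $n$. So $P$ is geometrically irreducible, and its
regular projective model $Y$ is totally ramified over these two places. The
points $o,\infty$ above them are rational, hence smooth. The orders of $u$ and
$w$, and the value of $u^n/w^r$, can be read from \eqref{eq:P}.

The monomials $u^iw^j$ with $0\le i<n$ form a basis of $\OO(Y^\circ)$. Their
orders at $o$ take each integer value once, and so do their orders at $\infty$.
Hence $\OO(Y\setminus\infty)$ is spanned by those with $ir+nj\ge0$, and
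$\OO(Y\setminus o)$ by those with $is+nj\le0$. The remaining monomials form a
basis of $H^1(Y,\OO)$. By \eqref{eq:count} there are $g$ of them.
\end{proof}

Fix $P\in B^\circ(F)$ until the end of Section~\ref{sec:values}, and let $J$ be
the Jacobian of $Y$. Put $\ee=o-\infty$, so that $\dv w=n\ee$. Let $t$ be the
basis monomial of order one at $o$. Both $u/t^r$ and $w/t^n$ are powers of
$u^n/w^r$, so
\begin{equation}\label{eq:t}
 (u/t^r)(o)=(w/t^n)(o)=1 .
\end{equation}

\subsection{The fibre as an open subset of a torsor}
Let $\TT_L$ be the subscheme of the Weil restriction of $\Pic^g(Y_L)$ defined by
\[
 \sigma\xi=\xi-\ee .
\]
Since $n\ee$ is principal, $\TT_L$ is a $J$-torsor over $F$: over $\bar F$, the
projection to one factor identifies it with $\Pic^g(Y)$. Call a line bundle
\emph{acyclic} if all its cohomology vanishes. Let $\TT_L^\circ$ be the open
subset where $\xi-o$ is acyclic. Over $\bar F$ it is the complement of the
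divisors
\begin{equation}\label{eq:theta}
 W+o+j\ee\qquad(j\in\Z/n\Z),
\end{equation}
where $W\subset\Pic^{g-1}(Y)$ is the theta divisor. Write $X_{L,P}$ for the
scheme-theoretic fibre of $X_L\to B$ at $P$. The following is a Galois-twisted
form of the correspondence in~\cite{vMM}.

\begin{proposition}[Spectral correspondence]\label{prop:spectral}
There is an isomorphism of $F$-schemes $X_{L,P}\simeq\TT_L^\circ$. Its
construction commutes with extension of scalars and is functorial in the pair
$(L,\sigma)$.
\end{proposition}
\begin{proof}
Let $k$ be a finitely generated $F$-algebra, and put $L_k=L\otimes_Fk$.
Given $f\in X_{L,P}(k)$, let $L_k[w^{\pm1}]$ act on $M=\DD_L\otimes_Fk$ from the
left, and let $u$ act by right multiplication by $f$. This makes $M$ a module
over $L_k\otimes\OO(Y^\circ)$. A basis monomial of order $m$ at $o$ acts through
an element with lowest term $z^m$. One of order $-m$ at $\infty$ acts through an
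element whose highest term is a unit times $z^m$. Hence
\[
 M^+=\bigoplus_{j\ge0}L_kz^j,\qquad M^-=\bigoplus_{j\le0}L_kz^j
\]
are modules over $\OO(Y\setminus\infty)$ and $\OO(Y\setminus o)$, respectively.
They glue to a coherent sheaf $\MM$ on $Y_{L_k}$ whose direct image under $w$ is
locally free of rank $n$. Thus $\MM$ is flat over $L_k$ and torsion-free of rank
one on each fibre, so it is invertible.

By the same description of the extreme terms, the sections of $\MM(-io+j\infty)$
on the two charts are $z^iM^+$ and $z^jM^-$. Since $M=zM^+\oplus M^-$, the bundle
$\MM(-o)$ is acyclic; in particular $\MM$ has degree $g$. Left multiplication by
$z$ is a $\sigma$-semilinear isomorphism $\MM\to\MM(-\ee)$. So $\MM$ defines a
point of $\TT_L^\circ(k)$.

Conversely, represent a point of $\TT_L^\circ(k)$ by a line bundle $\MM$
trivialized along $o$. Use $t^j$ to trivialize $\MM(-j\ee)$ along $o$. There is a
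unique $\sigma$-semilinear isomorphism $z:\MM\to\MM(-\ee)$ that respects the
trivializations, and $z^n=w$ by \eqref{eq:t}. Applying powers of $z$ to $\MM(-o)$
shows that all the bundles
\[
 \MM(-j\ee-o)=\MM(-(j+1)\ee-\infty)\qquad(j\in\Z)
\]
are acyclic. So $\MM$ has a unique section $e$ with value $1$ at $o$, and $z^je$
generates $\MM(-j\ee)$ at both $o$ and $\infty$. By induction on $j$, starting
from $j=i-1$, the sections $z^ie,\dots,z^je$ form an $L_k$-basis of
$H^0(\MM(-io+j\infty))$.

It follows that $\Gamma(Y^\circ_{L_k},\MM)$ is free on $e$ over
$\DD_L\otimes_Fk$, and that $ue=fe$ for a unique $f=\sum_{j=r}^sa_jz^j$. Here
$a_r=1$ by \eqref{eq:t}, and $a_s$ is a unit. Since $u$ commutes with $z$ and
$L_k$, it acts as right multiplication by $f$. Its characteristic polynomial is
$P$, because $\MM$ is invertible. The two constructions are inverse to each other
and have the stated functoriality.
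\end{proof}

\subsection{The divisor attached to a rational point}
For a function $h$ and a divisor $E=\sum m_yy$ disjoint from $\dv h$, let $h(E)$
be the product of the norms of the values $h(y)^{m_y}$ to the field of constants.
From now on, the operations $\partial,N,\dd$ on $L$ and on $L(Y)$ refer to the
generator
\[
 \rho=\sigma^s .
\]
For $k$ prime to $n$, let $\sgn(k)$ be the sign of multiplication by $k$ on
$\Z/n\Z$. Put $\varepsilon=(-1)^g\sgn(r)\sgn(s)$.

\begin{lemma}[The divisor and the leading coefficient]\label{lem:divisor}
Let $f\in X_{L,P}(F)$ and $a=a(f)$. There are a divisor $D$ on $Y_L^\circ$
representing the point $f$ of $\TT_L$, and a function $\phi\in L(Y)^\times$, such
that
\begin{equation}\label{eq:data}
\begin{gathered}
 \dv\phi=s\ee+\rho D-D,\qquad N\phi=w^s,\qquad (\phi/t^s)(o)=1,\\
 (u/\phi)(\infty)=a,\qquad w(D)=\varepsilon/\dd a .
\end{gathered}
\end{equation}
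If $n$ is even, then $\varepsilon=(-1)^{gn/2}$.
\end{lemma}
\begin{proof}
Let $D$ be the divisor of the section $1$ of $\MM$, and let $\phi$ be the ratio of
the rational sections $z^s$ and $1$. If $\MM$ is identified with $\OO(D)$, left
multiplication by $z^s$ becomes $h\mapsto\phi\,\rho(h)$. The first four formulas
now follow from the construction in Proposition~\ref{prop:spectral}.

The sheaf $\MM|_D$ is the quotient of $\DD_L$ by the $L[w^{\pm1}]$-span of
$1,f,\dots,f^{n-1}$. Up to a unit of $L[w^{\pm1}]$, the characteristic polynomial
of $w$ on this $g$-dimensional space is therefore the determinant of
$1,f,\dots,f^{n-1}$ in the basis $1,z,\dots,z^{n-1}$. The lowest and highest terms
of this determinant are obtained by replacing $f$ by $z^r$ and by $az^s$. Their
coefficients are $\sgn(r)$ and $\sgn(s)\,\dd a$. The product of the $g$ roots is
thus $w(D)=\varepsilon/\dd a$.

Let $n$ be even. The discriminant of $T^n-1$ is $(-1)^{n/2-1}n^n$. Hence the
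Vandermonde determinant of the complex $n$th roots of unity is a rational
multiple of $(\sqrt{-1})^{n/2-1}$. The automorphism $\zeta\mapsto\zeta^k$
multiplies this determinant by $\sgn(k)$, so
$\sgn(k)=(-1)^{(n/2-1)(k-1)/2}$. Since $g\equiv(s-r)/2\pmod 2$, we obtain
$\sgn(r)\sgn(s)=(-1)^{(n/2-1)g}$.
\end{proof}

\section{Volumes and rational points of the fibres}\label{sec:volumes}
\subsection{The measure on a fibre}
Embed $L$ in $\bar F$. The functions $\sigma^i(a_j)$ are coordinates on $X_L$ over
$\bar F$. Put
\[
 \Omega=A^{-1}\bigwedge_{j=r+1}^s\ \bigwedge_{i=0}^{n-1}d\sigma^i(a_j).
\]
The cyclic shift of the index $i$ multiplies $\Omega$ by $(-1)^{(n-1)d}=1$, so
$\Omega$ is defined over $F$. For an $F$-basis $(b_k)$ of $L$, the square of
$\det(\sigma^ib_k)$ is the determinant of the trace form. Hence $|\Omega|=df$.

By Proposition~\ref{prop:spectral}, $X_{L,P}$ is smooth of dimension
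$g=\dim X_L-\dim B$. The map $X_L\to B$ is therefore smooth along $X_{L,P}$.
Dividing $\Omega$ by $dA\wedge\bigwedge dc_{ij}$ gives a nowhere vanishing
$g$-form $\eta_{L,P}$ on $X_{L,P}$.

\begin{proposition}[Invariance of the fibre measure]\label{prop:volume}
The form $\eta_{L,P}$ extends to a $J$-invariant form on $\TT_L$. The
corresponding invariant form $\eta_P$ on $J$ depends neither on $L$ nor on
$\sigma$.
\end{proposition}
\begin{proof}
Both assertions may be checked over $\bar F$. There $(L\otimes\bar F,\sigma)$ is
$\bar F^n$ with the cyclic shift. So $X_L$, $\Omega$, the map to $B$, the torsor
$\TT_L$, and the isomorphism of Proposition~\ref{prop:spectral} no longer depend on
$(L,\sigma)$. Only the invariance remains to be proved.

Write $\eta_{L,P}=h\eta$, where $\eta$ is a nonzero invariant form and $h$ is a unit
on $\TT_L^\circ$. The automorphism $f\mapsto zfz^{-1}$ of $X_L$ is the cyclic shift,
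and it preserves $P_f$ and $\Omega$. On $\TT_L$ it acts by
$\xi\mapsto\sigma\xi=\xi-\ee$. Thus $h$ is invariant under translation by $\ee$,
and it has the same order along all the irreducible divisors \eqref{eq:theta}.
Consequently $h$ or $h^{-1}$ is regular on the projective variety $\TT_L$, and $h$
is constant.
\end{proof}

Put $V(P)=\int_{J(F)}|\eta_P|$. The rational points of a proper closed subvariety
of $\TT_L$ form a null set. So if $\TT_L(F)$ is nonempty, then $X_{L,P}(F)$ is
nonempty and has volume $V(P)$.

\subsection{Existence of rational points}
For $\beta\in\Br(Y)$, the map sending a closed point $y$ to the local invariant of
$\beta(y)$ extends to a homomorphism $\Pic(Y)\to\mathbf Q/\Z$. We use the theorem
that this homomorphism vanishes only if $\beta=0$. It is due to
Lichtenbaum~\cite{Lichtenbaum} in characteristic zero and to
Saito~\cite[\S9]{Saito} in general. In the next statement a closed point $y$ is
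regarded as a divisor, so that $w(y)\in F^\times$.

\begin{proposition}[Norm criterion]\label{prop:points}
The set $X_{L,P}(F)$ is nonempty if and only if $w(y)\in\NN_L$ for every closed
point $y$ of $Y^\circ$.
\end{proposition}
\begin{proof}
Let $\beta$ be the class of the cyclic algebra $(L(Y),\sigma,w)$ over $F(Y)$. Near
each point of $Y$ the function $w$ is a unit times an $n$th power, so
$\beta\in\Br(Y)$. For $y\in Y^\circ$, the invariant of $\beta(y)$ is that of
$(L,\sigma,w(y))$. These points generate $\Pic(Y)$. By the theorem just quoted, the
stated condition is equivalent to $\beta=0$, that is, to $w=Nh$ for some
$h\in L(Y)^\times$.

If $X_{L,P}$ has a rational point, the ratio of the sections $z$ and $1$ of $\MM$
is such an $h$. Conversely, let $w=Nh$. The divisor $\dv h-\ee$ has norm zero. The
divisor group of $Y_L$ is a permutation module, so $\dv h-\ee=\sigma D-D$ for some
$D$. After adding a multiple of $o$, we may assume that $\deg D=g$. Then $D$ defines
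a point of $\TT_L(F)$.
\end{proof}

\section{Comparison of character values on the fibres}\label{sec:values}
Let $L_1,L_2$ be complementary, with arbitrary generators $\sigma_i$. We use the
notation of Section~\ref{sec:char} with $\rho_i=\sigma_i^s$. Both results of this
section rest on Weil's reciprocity law~\cite[Chapter~III]{Serre}: for nonzero
functions $h_1,h_2$ on $Y_{\bar F}$,
\[
 \prod_y(-1)^{v_y(h_1)v_y(h_2)}
 \Bigl(h_1^{v_y(h_2)}\big/h_2^{v_y(h_1)}\Bigr)(y)=1 .
\]

\begin{proposition}[Translation by the Jacobian]\label{prop:translate}
Let $E$ be a divisor of degree zero on $Y^\circ$. If $f,f'\in X_{L_1,P}(F)$ and $f'$
is the translate of $f$ by the class of $E$, then
\[
 \theta_1(a(f'))=\omega_2(w(E))^{-1}\,\theta_1(a(f)).
\]
\end{proposition}
\begin{proof}
Let $(D,\phi)$ and $(D',\phi')$ be given by Lemma~\ref{lem:divisor}. Write
$D'=D+E+\dv h$ with $h\in L_1(Y)^\times$ and $h(o)=1$, and put
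$c=h(\infty)\in L_1^\times$. The functions $\phi'$ and $\phi\,\partial_1h$ have the
same divisor and the same leading term at $o$, so they are equal. Hence
$a(f')=a(f)/\partial_1c$. By \eqref{eq:data} and \eqref{eq:telescope},
\[
 w(E)\,w(\dv h)=w(D')/w(D)=\dd_1\partial_1c=N_1(c)\,c^{-n}.
\]
Weil reciprocity gives $w(\dv h)=h(n\ee)=c^{-n}$. Therefore $w(E)=N_1c$, and
Lemma~\ref{lem:omega} gives the assertion.
\end{proof}

\begin{proposition}[Equal characteristic polynomials]\label{prop:pointwise}
If $f_i\in X_{L_i,P}(F)$ for $i=1,2$, then
\[
 \theta_1\bigl((-1)^ga(f_1)\bigr)=\theta_2\bigl((-1)^ga(f_2)\bigr).
\]
\end{proposition}
\begin{proof}
Put $a_i=a(f_i)$, so that $N_1a_1=N_2a_2=A$. Let $(D_i,\phi_i)$ be given by
Lemma~\ref{lem:divisor}. If $h\in L_2(Y)^\times$ and $h(o)=h(\infty)=1$, then
$w(\dv h)=1$, and the pair $(D_2+\dv h,\ \phi_2\,\partial_2h)$ again satisfies
\eqref{eq:data}. By weak approximation we may therefore assume that $D_1$ and $D_2$
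have disjoint images in $Y^\circ$.

Work on $Y_K$, and put
\[
 \alpha_1=\phi_1(D_2),\qquad\alpha_2=\phi_2(D_1).
\]
The automorphism $\rho_1$ fixes $D_2$ and $\phi_2$, and $\rho_2$ fixes $D_1$ and
$\phi_1$. Hence \eqref{eq:data} gives
\[
 N_1\alpha_1=w(D_2)^s=(\varepsilon/\dd_2a_2)^s,\qquad
 N_2\alpha_2=w(D_1)^s=(\varepsilon/\dd_1a_1)^s .
\]
Apply Weil reciprocity to $\phi_1$ and $\phi_2$. The points of $Y^\circ$ contribute
\[
 \frac{\phi_1(\rho_2D_2-D_2)}{\phi_2(\rho_1D_1-D_1)}
 =\frac{\partial_2\alpha_1}{\partial_1\alpha_2}.
\]
The point $o$ contributes $(-1)^s$, and $\infty$ contributes
$(-1)^s(a_2/a_1)^{-s}$. Thus
$\partial_2\alpha_1/\partial_1\alpha_2=(a_2/a_1)^s$, and Lemma~\ref{lem:relation}
applies with $k=s$. Together with Lemma~\ref{lem:omega}, it gives
\[
 \frac{\theta_2((-1)^ga_2)}{\theta_1((-1)^ga_1)}
 =(\omega_1\omega_2)\bigl((-1)^{gn(n-1)/2}\varepsilon\bigr).
\]
For odd $n$ this is $1$, because $\omega_1\omega_2$ has odd order. For even $n$ the
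argument of $\omega_1\omega_2$ is $1$, by the last assertion of
Lemma~\ref{lem:divisor}.
\end{proof}

\section{Completion of the strong Second Main Lemma}\label{sec:completion}
\subsection{The common measure}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:spectral}, the inverse image of $B^\circ$ is a nonempty open
subset of the geometrically irreducible variety $X_L$. Its complement is thus a null
set. By Fubini's theorem, $\mu_L(\theta_L)$ has the density
\[
 \mathcal I_L(P)=\int_{X_{L,P}(F)}\theta_L\bigl((-1)^ga(f)\bigr)^{-1}\,|\eta_{L,P}|
 \qquad(P\in B^\circ(F))
\]
with respect to $dP$. Such a $P$ lies in $B_K$ exactly when $w(y)\in\NN_K$ for all
closed points $y$ of $Y^\circ$. Put $L_1=L$ and choose a complement $L_2$.

Suppose that $P\notin B_K$. If $X_{L_1,P}(F)$ is empty, then $\mathcal I_L(P)=0$.
Otherwise Proposition~\ref{prop:points} and \eqref{eq:cft} give a closed point $y$
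with $w(y)\notin\NN_{L_2}$. Choose $y_0\in Y^\circ(F)$ so close to $o$ that
$(w/t^n)(y_0)\in\NN_{L_2}$. Then $w(y_0)\in\NN_{L_2}$, and the divisor
$E=y-\deg(y)\,y_0$ satisfies $\omega_2(w(E))\ne1$. Translation by $E$ preserves the
measure on $\TT_{L_1}(F)$, in which $X_{L_1,P}(F)$ has full measure.
Proposition~\ref{prop:translate} gives
$\mathcal I_L(P)=\omega_2(w(E))\,\mathcal I_L(P)$, so again $\mathcal I_L(P)=0$.

Suppose that $P\in B_K$. By Propositions~\ref{prop:volume} and~\ref{prop:points}, the
set $X_{L,P}(F)$ has volume $V(P)$ for every $(L,\sigma)$. By
Proposition~\ref{prop:pointwise}, the integrands for two complementary fields are
constant and equal, whatever the generators. Any two fields have a common
complement, so the constant is the same for all $(L,\sigma)$. Choose
$f_1\in X_{L_1,P}(F)$. The norm of $(-1)^ga(f_1)$ is $(-1)^{gn}A$, which lies in
$\NN_{L_2}$. By \eqref{eq:cft} there is $C_P\in K^\times$ with
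$N_2C_P=(-1)^ga(f_1)$. No character enters this choice, and
$\mathcal I_L(P)=\Theta(C_P)^{-1}V(P)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
Take $(r,s)=(1,2)$ and $f=z+xz^2$, so that $z^if=z^{i+1}+\sigma^i(x)z^{i+2}$. Expand
$P_f$ as a sum over families of disjoint cycles in $\Z/n\Z$ with steps $1$ and $2$.
Since $n$ is odd, a nonempty family consists of one cycle. Either all its steps are
double, or it winds once and is determined by the set $T$ of starting points of its
double steps. In the second case $T$ contains no two consecutive classes, and the
cycle misses $|T|$ classes. Hence
\[
 P_f=u^n-w\Bigl(1+\sum_{j=1}^mI_j(x)u^j\Bigr)-\Nm_{L/F}(x)\,w^2 .
\]
By Lemma~\ref{lem:omega}, $\theta_L(-1)$ does not depend on $L$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\subsection{The local constants}
\begin{corollary}[The classical Second Main Lemma]\label{cor:SML}
If $n=\ell$ is prime, then $\mathcal A_L(\theta_L)$ does not depend on $L$.
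\end{corollary}
\begin{proof}
For $k\in\Z$ put
\[
 G_L(k)=\int_{v_F(\Nm_{L/F}x)=k}\theta_L(x)^{-1}\psi_L(x)\,\frac{dx}{|x|_L}.
\]
The character $\theta_L$ is not invariant, so it is ramified. Hence $G_L(k)$ vanishes
for all $k$ but one, and for that $k$ it is a positive multiple of
$\Delta_L(\theta_L,\psi_L)$. Moreover $|\mathcal A_L(\theta_L)|=|\theta_L(x)|^{-1}$
for $x$ in the corresponding domain, and this number depends only on $\Theta$ and
$k$. It is therefore enough to find, for each $k$, positive multiples $\gamma_L$ of
$\prod_{\omega\in S(L/F)}\Delta_F(\omega,\psi_F)$ such that $\gamma_LG_L(k)$ does not
depend on $L$.

For odd $\ell$ the product is $1$, and Corollary~\ref{cor:odd} shows that we may take
$\gamma_L=1$. For $\ell=2$ take $(r,s)=(-1,1)$ and $f=z^{-1}+b-xz$. Then
$(-1)^ga(f)=x$ and
\[
 P_f=u^2-c_1u+c_0-w^{-1}-Aw,\qquad c_1=\Tr_{L/F}b,\quad
 c_0=\Nm_{L/F}b+\Tr_{L/F}x .
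\]
Let $\Phi=\psi_F(c_0)$ on the set where $v_F(A)=k$, $c_1\in\pp_F^{-M}$, and
$c_0\in\pp_F^{-2M}$, and let $\Phi=0$ elsewhere. For large $M$ the last two conditions
mean that $b\in\pp_F^{-M}\OO_L$. So the integral \eqref{eq:mu} is $\gamma_LG_L(k)$,
where
\[
 \gamma_L=\int_{\pp_F^{-M}\OO_L}\psi_F(\Nm_{L/F}b)\,db .
\]
Let $\omega$ generate $S(L/F)$. Then $\gamma_L$ is a positive multiple of
$\int_{\pp_F^{-2M}}(1+\omega(c))\psi_F(c)\,dc$. For large $M$ the summand $1$
contributes zero. If $\omega$ is ramified, only one valuation of $c$ contributes to
the remaining integral, and it gives a positive multiple of
$\Delta_F(\omega,\psi_F)$. Suppose that $\omega$ is unramified. Let $\pp_F^{-e}$ be
the largest ideal on which $\psi_F$ is trivial, and let $q=|\OO_F/\pp_F|$. The
remaining integral is then
$(-1)^e\operatorname{vol}(\pp_F^{-e})\bigl(1+\frac{q-1}{q+1}\bigr)$, and
$\Delta_F(\omega,\psi_F)=(-1)^e$.
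\end{proof}

\section{The converse in prime degree}\label{sec:converse}
In this section $n=\ell$ is prime and $(r,s)=(1,\ell+1)$. A quasi-character of
$L^\times$ is \emph{regular} if it is not fixed by $\sigma$.

\subsection{Base change and elliptic characters}
Put $H=\GL_\ell(L)$. For $x,h\in H$ write
\[
 x*h=xh\sigma(x)^{-1},\qquad
 \mathbf N(h)=h\,\sigma(h)\cdots\sigma^{\ell-1}(h).
\]
The characteristic polynomial $Q_h(w)$ of $\mathbf N(h)$ has coefficients in $F$.
For regular $\theta$, let $\pi_\theta$ be the supercuspidal representation of
$\GL_\ell(F)$ whose Langlands parameter is induced from $\theta$. Regard its character
as a locally constant function $\ch_\theta$ of a separable characteristic polynomial.
We use the following known facts.

\begin{enumerate}
\item[(i)] One has $\pi_\theta\simeq\pi_{\theta'}$ if and only if $\theta$ and
$\theta'$ are conjugate. Also $\pi_\theta$ is unchanged by twisting with $S(L/F)$, so
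its character vanishes at elements whose determinant is not in $\NN_L$.
\item[(ii)] The base change of $\pi_\theta$ to $L$ is the irreducible principal series
$\Pi$ induced from the $\ell$ conjugates of $\theta$. There is a nonzero operator $I$
with $I\,\Pi(h)=\Pi(\sigma h)\,I$ such that
\[
 \tr\bigl(\Pi(\varphi)I\bigr)=\int_H\varphi(h)\ch_\theta(Q_h)\,dh
\]
for every $\varphi\in C_c^\infty(H)$ supported where $Q_h$ is separable. See
\cite[Chapter~1, \S6]{AC} and \cite[Lemma~VII.2.6]{HT} in characteristic zero,
and~\cite{HL} in characteristic $p$.
\item[(iii)] Characters of inequivalent supercuspidal representations are linearly
independent on the regular elliptic set. This follows from the Jacquet--Langlands
correspondence with a division algebra~\cite{DKV,Badulescu}.
\end{enumerate}

Let $H^{\mathrm e}$ be the open set of $h$ for which $Q_h$ is separable and
irreducible over $F$.

\begin{lemma}[Elliptic twisted classes]\label{lem:classes}
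Let $Q\in F[w]$ be monic, separable, and irreducible of degree $\ell$. There is
$h\in H$ with $Q_h=Q$ if and only if $(-1)^\ell Q(0)\in\NN_L$. Such an $h$ is unique
up to the action $*$, and $h\sigma$ preserves no nonzero proper subspace of $L^\ell$.
\end{lemma}
\begin{proof}
Put $E=F[w]/(Q)$. The quotient $\DD_L/(Q)$ is a cyclic algebra of degree $\ell$ over
$E$, with the same invariant as $(L,\sigma,\Nm_{E/F}w)$. Letting $z$ act on $L^\ell$
by $h\sigma$ identifies the classes in question with the isomorphism classes of
modules of $E$-dimension $\ell$ over this algebra. Such a module exists exactly when
the algebra is split, and it is then unique and simple.
\end{proof}

Let $e_1,\dots,e_\ell$ be the standard basis of $L^\ell$. Let $\mathcal S\subset H$
be the set of companion matrices, defined by $ce_i=e_{i+1}$ for $i<\ell$, and let $dc$
be additive Haar measure on the last column. Let $L^1$ be the kernel of $\Nm_{L/F}$.

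\begin{proposition}[The twisted trace on companion matrices]\label{prop:trace}
There is $e\in\mathbf R$, and for each regular $\theta$ there is
$\kappa(\theta)\ne0$, such that
\[
 \int_H\varphi(h)\ch_\theta(Q_h)\,dh
 =\kappa(\theta)\int_{\mathcal S}\theta(\det c)\,|\det c|_L^{\,e}\,O_\varphi(c)\,dc,
 \qquad O_\varphi(c)=\int_{H/L^\times}\varphi(x*c)\,dx,
\]
for all $\varphi\in C_c^\infty(H^{\mathrm e})$ invariant under multiplication by
$L^1$. The double integral on the right converges absolutely.
\end{proposition}
\begin{proof}
We compute the trace in (ii) from an integral kernel, as one does for the character of
an induced representation. Let $R$ be the upper triangular subgroup, let
$\delta(b)=\prod_{i<j}|b_{ii}/b_{jj}|_L$ be its modulus, and let
$H_0=\GL_\ell(\OO_L)$. Realize $\Pi$ on the smooth functions $\xi$ with
$\xi(bx)=\chi(b)\delta(b)^{1/2}\xi(x)$, where
\[
 \chi(b)=\prod_{i=1}^\ell\theta(\sigma^{1-i}b_{ii}).
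\]
Let $\gamma$ be the cyclic permutation matrix with $\gamma e_i=e_{i+1}$. Let $U$ be the
group of unipotent elements of $R$ whose off-diagonal entries lie in the first row. Put
\[
 (I'\xi)(x)=\int_U\xi\bigl(\gamma^{-1}v^{-1}\sigma^{-1}(x)\bigr)\,dv .
\]
This is a standard intertwining operator followed by $\sigma$. It converges after
$\chi$ is replaced by $\chi_\lambda(b)=\chi(b)|b_{\ell\ell}|_L^{-\lambda}$ with
$\operatorname{Re}\lambda$ large, and it continues meromorphically. The standard
operator is a product of $\ell-1$ operators for $\GL_2$. Each is holomorphic and
invertible at $\lambda=0$, because the ratio of two distinct conjugates of $\theta$ is
unitary and nontrivial~\cite[\S4.5]{Bump}. For diagonal $b$ one has
$\chi(\gamma^{-1}\sigma^{-1}(b)\gamma)=\chi(b)$. So at $\lambda=0$ the operator $I'$
acts on $\Pi$, and $I'\Pi(h)=\Pi(\sigma h)I'$. By Schur's lemma it is a nonzero
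multiple of $I$.

For any $\lambda$, the source and target of $I'$ restrict to the same space of
functions on $H_0$. On this space, $I'$ followed by the action of $\varphi$ has finite
rank, and its trace is meromorphic in $\lambda$ and holomorphic at $0$. In the range of
convergence, substitute $\gamma^{-1}v^{-1}\sigma^{-1}(xh)=bk$, with $b\in R$ and
$k\in H_0$, and then replace $v,b$ by $\sigma^{-1}v,\sigma^{-1}b$. This gives the
kernel
\[
 (x,k)\longmapsto\int_U\int_R\varphi\bigl(x^{-1}v\gamma b\,\sigma(k)\bigr)\,
 \chi_\lambda(\sigma^{-1}b)\,\delta(b)^{1/2}\,d_lb\,dv,
\]
where $d_lb$ is a left Haar measure. On the Bruhat cell
$\mathcal C=R\gamma R=U\gamma R$, put
$\Xi_\lambda(v\gamma b)=\chi_\lambda(\sigma^{-1}b)$ and
$d\nu=\delta(b)^{1/2}\,d_lb\,dv$. Integration along the diagonal shows that the trace is
\begin{equation}\label{eq:trace}
 \int_{H_0}\int_{\mathcal C}\varphi(k*c)\,\Xi_\lambda(c)\,d\nu(c)\,dk .
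\end{equation}
The cell $\mathcal C$ consists of the $c\in H$ with $c_{ij}=0$ for $i>j+1$ and with
all $c_{j+1,j}\ne0$. At a boundary point of $\mathcal C$ some $c_{j+1,j}$ vanishes,
and $c\sigma$ preserves a nonzero proper subspace. By Lemma~\ref{lem:classes}, the
compact set $H_0*\operatorname{supp}\varphi$ does not meet the boundary. The integrand
in \eqref{eq:trace} therefore has compact support, and the formula remains valid at
$\lambda=0$.

For $b_1,b_2\in R$ one has
\[
 \Xi_0(b_1cb_2)=\chi(b_1)\,\Xi_0(c)\,\chi(\sigma^{-1}b_2),\qquad
 d\nu(b_1cb_2)=\delta(b_1)^{1/2}\delta(b_2)^{-1/2}\,d\nu(c).
\]
Hence $c\mapsto b*c$ preserves $\Xi_0$ and multiplies $\nu$ by $\delta(b)$. On
$\mathcal S$ one has $\Xi_0(c)=\theta((-1)^{\ell-1}\det c)$. Let
$R_1=\{b\in R:b_{11}=1\}$. The map
\[
 R_1\times\mathcal S\longrightarrow\mathcal C,\qquad(b,c)\longmapsto c'=b*c,
\]
is an isomorphism of $F$-varieties, since $b$ is recovered as the matrix with columns
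$(c'\sigma)^ie_1$, $0\le i<\ell$. In these coordinates $\nu$ is the product of a right
Haar measure $d_rb$ and a measure on $\mathcal S$. The Jacobian determinant is a unit,
and every unit on $\mathcal S$ over $\bar F$ is a constant times a monomial in the
conjugates of $\det c$. So the measure on $\mathcal S$ is a constant times
$|\det c|_L^{\,e}\,dc$, with $e$ independent of $\theta$. Finally $dk\,d_rb$ gives a
Haar measure on $H/L^\times$. Substitution in \eqref{eq:trace} proves the formula.
\end{proof}

\begin{corollary}[The measure determines the character]\label{cor:injective}
If $\theta,\theta'$ are regular and $\mu_L(\theta)=\mu_L(\theta')$, then $\theta$ and
$\theta'$ are conjugate under $\Gal(L/F)$.
\end{corollary}
\begin{proof}
For $f\in X_L(F)$, the skew polynomial $f_0=a(f)^{-1}fz^{-1}$ is monic of degree
$\ell$. Let $c\sigma$ be the action of $z$ on $\DD_L/\DD_Lf_0$ in the basis
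$1,z,\dots,z^{\ell-1}$. Then $f\mapsto c$ is a bijection onto $\mathcal S$, and
\[
 \det c=(-1)^\ell a(f)^{-1},\qquad P_f(0,w)=-Aw\,Q_c(w).
\]
Indeed, up to units of $L[w^{\pm1}]$, both sides of the second equation are the
determinant of right multiplication by $f_0$, and their highest terms agree. The measure
$df$ becomes $dc$ times a power of $|\det c|_L=|Q_c(0)|_F$. The hypothesis therefore
implies that $\theta(\det c)\,dc$ and $\theta'(\det c)\,dc$ have the same image, up to a
constant sign, under the proper map $c\mapsto Q_c$.

By Lemma~\ref{lem:classes}, $O_\varphi(c)$ depends only on $Q_c$. Also $Q_h$ is
invariant under $L^1$. Proposition~\ref{prop:trace} thus shows that $\ch_\theta(Q_h)$
and $\ch_{\theta'}(Q_h)$ are proportional on $H^{\mathrm e}$. By
Lemma~\ref{lem:classes} and (i), both characters vanish on the remaining regular
elliptic classes. Now (iii) gives $\pi_\theta\simeq\pi_{\theta'}$, and (i) gives the
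assertion.
\end{proof}

\subsection{Completion of the converse}
\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Theorem~\ref{thm:main} shows that (a) implies (b), and (b) contains (c). Assume (c).
The common measure is then carried by the set where $A\in\NN_{L_1}\cap\NN_{L_2}$.

Suppose that $\theta_1$ is not regular, so that $\theta_1=\lambda\circ\Nm_{L_1/F}$.
Then $\mu_{L_1}(\theta_1)$ is $\lambda((-1)^{g\ell}A)^{-1}$ times the positive measure
$\mu_{L_1}(1)$. The latter is nonzero on the open set where
$A\in\NN_{L_1}\setminus\NN_{L_2}$, which is a contradiction. So $\theta_1$ is regular,
and likewise $\theta_2$.

Let $\omega$ generate $S(L_2/F)$, and put
$\theta_1'=\theta_1\cdot(\omega\circ\Nm_{L_1/F})$. This character is regular and
different from $\theta_1$, and
\[
 \mu_{L_1}(\theta_1')=\omega(A)^{-1}\mu_{L_1}(\theta_1)=\mu_{L_1}(\theta_1).
\]
By Corollary~\ref{cor:injective}, $\theta_1'=\theta_1\circ\tau$ for a generator $\tau$
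of $\Gal(L_1/F)$. Since $\omega\circ\Nm_{K/F}=1$, the character
$\Theta=\theta_1\circ\Nm_{K/L_1}$ is invariant under $\Gal(K/F)$. If $\Theta$ factored
through $\Nm_{K/F}$, then by \eqref{eq:cft} the character $\theta_1$ would factor
through $\Nm_{L_1/F}$. So $\theta_1$ belongs to a primitive compatible family.

Let $\theta_2'$ be the member of this family on $L_2$; it is regular by
Lemma~\ref{lem:omega}. Theorem~\ref{thm:main} gives
$\mu_{L_2}(\theta_2')=\mu_{L_1}(\theta_1)=\mu_{L_2}(\theta_2)$. By
Corollary~\ref{cor:injective}, $\theta_2$ is conjugate to $\theta_2'$. Hence
$\theta_2\circ\Nm_{K/L_2}=\Theta$.
\end{proof}

\subsection{Failure of the converse for local constants}
\begin{proposition}[An incompatible pair with equal constants]\label{prop:example}
Suppose that $p\ge5$, that $q=|\OO_F/\pp_F|>p$, and that $p\in\pp_F^2$. There are cyclic
extensions $L_1\ne L_2$ of degree $p$, and quasi-characters $\theta_i$ of $L_i^\times$
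with different pullbacks to $L_1L_2$, such that
\[
 \mathcal A_{L_1}\bigl(\theta_1\cdot(\chi\circ\Nm_{L_1/F})\bigr)
 =\mathcal A_{L_2}\bigl(\theta_2\cdot(\chi\circ\Nm_{L_2/F})\bigr)
\]
for every quasi-character $\chi$ of $F^\times$.
\end{proposition}
\begin{proof}
Write $U^j_E=1+\pp_E^j$. The group $U_F^1/U_F^3$ has exponent $p$, and $U_F^2/U_F^3$ has
order at least $p^2$. So there is a totally ramified extension $K/F$ with group
$C_p\times C_p$ whose subextensions of degree $p$ all have break $2$. By
\cite[\S8.1]{Ueda}, two of them, $L=L_1$ and $L_2$, carry a primitive compatible pair
$(\theta,\theta_2)$ in which $\theta$ has conductor $5$.

For a quasi-character $\eta$ of $L^\times$ of conductor $M\ge5$, define
$c_\eta\in L^\times/U_L^2$ by $\eta(1+x)=\psi_L(c_\eta x)$ for $x\in\pp_L^{M-2}$. The
stable-twist formula~\cite[\S4.1]{Ueda} gives
\begin{equation}\label{eq:stable}
 \Delta_L(\eta\nu,\psi_L)=\nu(c_\eta)^{-1}\Delta_L(\eta,\psi_L)
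 \qquad\text{if }\nu|_{U_L^2}=1 .
\end{equation}
Take $\eta=\theta\cdot(\chi\circ\Nm_{L/F})$, where $\chi$ has conductor $m$. If $m\le3$,
then $\chi\circ\Nm_{L/F}$ is trivial on $U_L^3$, so $c_\eta=c_\theta$. If $m\ge4$, then
$\eta$ has conductor $M=3+p(m-3)\ge8$, and $\theta$ is trivial on $U_L^{M-2}$. Let
$x\in\pp_L^{M-2}$. For $1\le i<p$, the $i$th elementary symmetric function of its
conjugates has valuation at least $\lfloor(i(M-2)+3(p-1))/p\rfloor$ in $F$; see
\cite[\S3.3]{Ueda}. Its norm has valuation at least $M-2\ge m$. Hence
\[
 \Nm_{L/F}(1+x)\equiv1+\Tr_{L/F}x\pmod{\pp_F^m},\qquad \Tr_{L/F}x\in\pp_F^{m-1},
\]
and $c_\eta$ is represented by an element of $F^\times$.

The group $L^\times/F^\times U_L^2$ has order $pq$. It has exponent $p$, because
$\sigma(x)/x\in U_L^2$ for all $x\in L^\times$. So at least $q$ of its characters are
trivial at $c_\theta$. Since $q>p$, one of them, $\nu$, lies outside $S(K/L)$. Put
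$\theta_1=\theta\nu$. Its pullback to $K$ differs from that of $\theta_2$. By
\eqref{eq:stable}, the twists of $\theta_1$ have the same local constants as those of
$\theta$. Corollary~\ref{cor:SML}, applied to the twists of $(\theta,\theta_2)$,
completes the proof.
\end{proof}

\end{document}
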